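\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Subnormal Toeplitz operators on the polydisc]{On Halmos's Problem 5 for Toeplitz operators with rational symbols on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halmos asked whether a subnormal Toeplitz operator must be normal or analytic. We settle the analogous problem on $H^2(\D^n)$, in every dimension, for all bounded rational symbols.\\
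$(i)$~Such an operator is subnormal if and only if it is analytic in one group of variables and normal in the others. This is also equivalent to $2$-hyponormality.\\
$(ii)$~Subnormality and normality are decided by explicit conditions on the symbol, each involving at most two variables at a time.\\
Two further results come out of the proof.\\
$(a)$~The normal Toeplitz operators with rational symbols on the bidisc form four explicit families.\\
$(b)$~For $n\geq 3$, every essentially normal Toeplitz operator with a rational symbol is normal.\\
Our starting point is a criterion for the product of two Toeplitz operators with arbitrary bounded operator-valued symbols to be Toeplitz.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic aim in the study of Toeplitz operators is to read the properties of the operator from its symbol. One of the best known instances is Problem 5 of Halmos \cite{Halmos}: is every subnormal Toeplitz operator on $H^2(\D)$ normal or analytic? The answer is negative in general, by an example of Cowen and Long \cite{CoL}. It is positive for trigonometric polynomials, by work of It\^o and Wong \cite{IW}, and much more generally by the following theorem of Abrahamse.

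\begin{thm*}[\cite{Ab}]
Let $\phi\in L^\infty(\T)$, and suppose that $\phi$ or $\bar\phi$ is of bounded type, that is, a quotient of two functions in $H^\infty(\D)$. If $T_\phi$ is hyponormal and $\ker[T_\phi^*,T_\phi]$ is invariant under $T_\phi$, then $T_\phi$ is normal or analytic.
\end{thm*}

Extensions to matrix-valued and operator-valued symbols on the disc have been pursued by Curto, Hwang, Lee and others; see \cite{CHL, ACHLP, BP}. On the polydisc, the partially isometric Toeplitz operators, and the hyponormal ones among them, were classified by Deepak, Pradhan and J.~Sarkar \cite{KPS} for scalar symbols and by S.~Sarkar \cite{Sarkar} for operator-valued symbols. To our knowledge, no classification of subnormal Toeplitz operators has been available there, even for trigonometric polynomials in two variables.

Here is the setting. For a separable Hilbert space $\cle$, let $P$ be the orthogonal projection of $L^2_\cle(\T^n)$ onto $H^2_\cle(\D^n)$. The Toeplitz operator with bounded symbol $\Phi$ is $T_\Phi=PL_\Phi|_{H^2_\cle(\D^n)}$, where $L_\Phi$ is multiplication by $\Phi$. Lower case symbols are scalar. We say that $\phi$ is \emph{analytic in $z_j$} if $\hat\phi(k)=0$ whenever $k_j<0$. For $A\subseteq[n]:=\{1,\ldots,n\}$ and $\zeta\in\T^{A^c}$, the function $\phi(\cdot,\zeta)$ on $\T^A$ is an \emph{$A$-slice} of $\phi$. We call a slice normal, subnormal, and so on, when its Toeplitz operator on $H^2(\D^A)$ has that property.

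Three examples, verified in Remark \ref{examples}, show how the polydisc differs from the disc:
\begin{equation}\label{three}
z_1^2z_2+\bar z_2,\qquad
z_1+\bar z_1z_2+\cdots+\bar z_{n-1}z_n+\bar z_n,\qquad
z_1+z_2+\bar z_1\bar z_2 .
\end{equation}
The first symbol gives a subnormal operator which is neither normal nor analytic. The second gives a normal operator, although for $n\geq2$ its range does not lie on a line. The third has only normal one-variable slices, but its operator is hyponormal and not subnormal. So we ask: \textit{which Toeplitz operators on $H^2(\D^n)$ are subnormal?} We answer this for the following class.

\begin{defn}
A \emph{rational symbol} is a function $\phi\in L^\infty(\T^n)$ which agrees a.e.\ with a quotient of polynomials. The denominator may have zeros on $\T^n$.
\end{defn}

Since $\bar z_j=1/z_j$ on $\T^n$, the functions $f=\operatorname{Re}\phi$ and $g=\operatorname{Im}\phi$ are again rational symbols, and we regard them as rational functions on $\C^n$. Write $F=(f,g)$, $\partial_A=\prod_{i\in A}\partial/\partial z_i$, and $(a,b)\wedge(c,d)=ad-bc$. For non-empty $A\subseteq[n]$, consider the identities
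\[
\partial_AF\wedge\partial_i\partial_AF=0\qquad(i\in A).\tag{$R_A$}
\]
They say that either $\partial_Af=0$, or $\partial_Ag/\partial_Af$ is independent of the variables in $A$. We abbreviate $(R_{\{j\}})$ and $(R_{\{i,j\}})$ to $(R_j)$ and $(R_{ij})$.

\begin{thm}\label{main}
Let $\phi$ be a rational symbol on $\T^n$, and let $J$ be the set of indices $j$ for which $\phi$ is not analytic in $z_j$. The following are equivalent.\\
$(i)$~$T_\phi$ is subnormal.\\
$(ii)$~$T_\phi$ is $2$-hyponormal.\\
$(iii)$~Almost every slice of $\phi$ in one or two variables is subnormal.\\
$(iv)$~$(R_j)$ holds for every $j\in J$, and for all distinct $i,j\in J$, either $(R_{ij})$ holds or
\begin{equation}\label{gap}
\hat\phi(k)=0\quad\text{whenever }k_ik_j>0.
\end{equation}
$(v)$~Almost every $J$-slice of $\phi$ is normal.
\end{thm}

Condition $(v)$ is vacuous if $J=\emptyset$. In general it says that $T_\phi$ is an analytic Toeplitz operator on $H^2_\cle(\D^{J^c})$, with $\cle=H^2(\D^J)$, whose operator-valued symbol has normal boundary values. Thus Halmos's alternative holds once the variables are split into two groups. In particular, a subnormal $T_\phi$ whose rational symbol is analytic in no variable is normal.

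On the disc, Brown and Halmos \cite{BH} showed that $T_\phi$ is normal exactly when $\phi$ takes values in a line. On the bidisc, three more families appear.

\begin{thm}\label{list}
Let $\phi(z,w)$ be a rational symbol on $\T^2$. Then $T_\phi$ is normal if and only if, up to interchanging the variables and composing with a real-affine bijection of $\C$, one of the following holds.\\
$(i)$~$\phi$ is real-valued.\\
$(ii)$~$\phi=r_1(z)+r_2(z)s(w)+is(w)$.\\
$(iii)$~$\phi=r(z)s(w)+i\big(r(z)+s(w)\big)$.\\
$(iv)$~$\phi$ has the form
\[
\phi=\frac{\big(1+ip(z)\big)\Lambda(q(w))-\big(1+iq(w)\big)\Lambda(p(z))}{p(z)-q(w)}.
\]
Here $r,r_1,r_2,s$ are real-valued rational symbols on $\T$. The functions $p$ and $-q$ are rational, and map $\D$ into the upper half-plane and $\T$ into $\R\cup\{\infty\}$. The function $\Lambda$ is rational, with real coefficients, no real poles, and at most a simple pole at $\infty$.
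\end{thm}

To reach these results, we first decompose a product of Toeplitz operators according to the subsets of the variables. This also answers a question left open in the introduction of \cite{Sarkar}, where the case of analytic $\Phi$ and co-analytic $\Psi$ is solved. For $k\in\Z^A$, let $\Phi_k(\zeta)$ be the $k$-th Fourier coefficient of the slice $\Phi(\cdot,\zeta)$. We write $k>0$ if all entries of $k$ are positive.

\begin{thm}\label{prod}
Let $\cle,\clf,\clg$ be separable Hilbert spaces, $\Phi\in L^\infty_{\clb(\clf,\clg)}(\T^n)$ and $\Psi\in L^\infty_{\clb(\cle,\clf)}(\T^n)$. Then $T_\Phi T_\Psi$ is a Toeplitz operator if and only if, for every non-empty $A\subseteq[n]$,
\begin{equation}\label{prodcond}
\Phi_k(\zeta)\Psi_{-l}(\zeta)=0\qquad(k,l\in\Z^A,\ k,l>0,\ \text{a.e. }\zeta\in\T^{A^c}).
\end{equation}
In that case $T_\Phi T_\Psi=T_{\Phi\Psi}$.
\end{thm}

Theorem \ref{prod} has close predecessors. The use of shifts in its proof goes back to \cite{BH}, and related arguments occur in \cite{GZ1, GZ2, Gu, Sarkar}. Ding, Sun and Zheng \cite{DSZ} characterized commuting scalar Toeplitz operators on the bidisc. Yu \cite{Yu} characterized the vanishing of finite sums $\sum T_{f_m}T_{g_m}$ in every dimension. We therefore claim no novelty for the finite-dimensional case of Theorem \ref{prod}, or for the normality criterion in Corollary \ref{normal}, which consists of $2^n-1$ conditions.

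The main work lies in two further steps. The first concerns symbols on $\T^2$ whose one-variable slices are normal. If $(R_{12})$ fails, their polar curves are either parallel to an axis or contained in a curve $p(z)=q(w)$. We show that, under $2$-hyponormality, a polar curve of the second kind would produce a holomorphic correspondence of $\D$ with too many periodic points. The remaining poles are handled by counting zeros. The second step is algebraic: the identities $(R_A)$ with $|A|\leq 2$ imply all the others. Both steps use rationality, and we do not treat general symbols of bounded type.

Section \ref{prelim} collects some elementary facts, and Section \ref{products} proves Theorem \ref{prod}. The two steps above occupy Sections \ref{bidisc} and \ref{polydisc}. Section \ref{questions} lists some open problems.

\section{Preliminaries}\label{prelim}

Let $Q_i$ be the projection of $L^2_\cle(\T^n)$ onto the functions whose Fourier coefficients are supported in $\{k_i<0\}$. Put $Q_A=\prod_{i\in A}Q_i$ and $P_A=\prod_{i\in A}(I-Q_i)$, so that
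\begin{equation}\label{incl}
P=P_{[n]}=\sum_{A\subseteq[n]}(-1)^{|A|}Q_A .
\end{equation}

An operator $T$ is \emph{$m$-hyponormal} if the operator matrix with $(i,j)$ entry $[T^{*j},T^i]$, $1\leq i,j\leq m$, is positive. By the Bram--Halmos criterion \cite{Bram}, $T$ is subnormal if and only if it is $m$-hyponormal for every $m$. The next observation is known; see \cite{CL}.

\begin{lemma}\label{kernel}
If $T$ is $2$-hyponormal, then $K=[T^*,T]$ is positive and $\ker K$ is invariant under $T$.
\end{lemma}
\begin{proof}
$K$ is a diagonal entry of a positive $2\times2$ operator matrix. If $Kx=0$, the quadratic form of this matrix vanishes at $(x,0)$, so the matrix annihilates $(x,0)$. Hence $0=[T^*,T^2]x=KTx+TKx=KTx$.
\end{proof}

\begin{lemma}\label{slices}
Let $\phi\in L^\infty(\T^n)$ and $\emptyset\neq A\subseteq[n]$. If $T_\phi$ is $m$-hyponormal, subnormal or normal, then so is almost every $A$-slice. If $[T_\phi^*,T_\phi]$ is compact and $A\neq[n]$, then almost every $A$-slice is normal.
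\end{lemma}
\begin{proof}
Let $U$ be multiplication by $\prod_{i\notin A}z_i$ on $L^2(\T^n)$. The projections $U^{*r}PU^r$ increase to $P_A$ as $r\to\infty$. Therefore
\[
U^{*r}(PL_\phi P)U^r\longrightarrow P_AL_\phi P_A
\]
strongly, and likewise for the adjoints. Such bounded limits preserve $m$-hyponormality and normality. The limit is the direct integral of the operators $T_{\phi(\cdot,\zeta)}\oplus0$, so these properties pass to almost every slice. The Bram--Halmos criterion gives the statement on subnormality. If $A\neq[n]$, then $U^r\to0$ weakly, so $U^{*r}CU^r\to0$ strongly for every compact $C$. This proves the last assertion.
\end{proof}

We will often use two simple facts. Almost every slice of a rational symbol is a rational symbol, and a rational function vanishing on a subset of $\T^n$ of positive measure is zero. We also need the following.

\begin{lemma}\label{mixed}
Let $p,q$ be non-constant rational functions of one variable over a field of characteristic zero. Then the numerator of $p(z)-q(w)$ is non-constant, and each of its irreducible factors involves both $z$ and $w$.
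\end{lemma}
\begin{proof}
We may assume that the field is algebraically closed. Write $p=p_1/p_2$ and $q=q_1/q_2$ in lowest terms. The polynomial $p_1(z)q_2(w)-p_2(z)q_1(w)$ is non-zero and has a zero, since $p$ and $q$ share a finite value. A factor $z-c$ would give $p_1(c)q_2=p_2(c)q_1$, making $q$ constant. A factor $w-c$ is excluded in the same way.
\end{proof}

\section{Products and normality of Toeplitz operators}\label{products}

Let $\Phi,\Psi$ be as in Theorem \ref{prod}. By \eqref{incl},
\begin{equation}\label{decomp}
T_\Phi T_\Psi=\sum_{A\subseteq[n]}(-1)^{|A|}X_A,\qquad X_A:=PL_\Phi Q_AL_\Psi|_{H^2_\cle(\D^n)},
\end{equation}
and $X_\emptyset=T_{\Phi\Psi}$. Put $\sigma_i(X)=M_{z_i}^*XM_{z_i}$, where $M_{z_i}$ is the $i$-th shift, and put $\Delta_A=\prod_{i\in A}(\mathrm{id}-\sigma_i)$. Applying $\sigma_i$ to $X_A$ replaces $Q_A$ by $L_{z_i}^*Q_AL_{z_i}$. Hence $\sigma_i(X_A)=X_A$ for $i\notin A$. For $i\in A$, the map $\sigma_i^r$ replaces the restriction $k_i<0$ by $k_i<-r$. In particular,
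\begin{equation}\label{displace}
\Delta_AX_A=PL_\Phi E_AL_\Psi|_{H^2_\cle(\D^n)},
\end{equation}
where $E_A$ projects onto the frequencies with $k_i=-1$ for all $i\in A$.

\begin{lemma}\label{piece}
For non-empty $A$, each of the conditions $X_A=0$ and $\Delta_AX_A=0$ is equivalent to \eqref{prodcond}.
\end{lemma}
\begin{proof}
We have $Q_A=\sum_mL_{z^m}^*E_AL_{z^m}$ strongly, where $m$ runs over the elements of $\Z^A$ with non-negative entries. Thus $X_A=\sum_m\sigma^m(\Delta_AX_A)$, and the first two conditions are equivalent. Let $\mathbf 1=(1,\ldots,1)\in\Z^A$. For $k,l>0$ and vector-valued $H^2$ functions $u,v$ of $\zeta$, formula \eqref{displace} gives
\[
\big\langle(\Delta_AX_A)z^{l-\mathbf 1}u,\,z^{k-\mathbf 1}v\big\rangle=\int_{\T^{A^c}}\langle\Phi_k\Psi_{-l}u,v\rangle .
\]
These integrals vanish for all $u,v$ exactly when all Fourier coefficients of $\Phi_k\Psi_{-l}$ vanish.
\end{proof}

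\begin{proof}[Proof of Theorem \ref{prod}]
If \eqref{prodcond} holds for all non-empty $A$, then $T_\Phi T_\Psi=T_{\Phi\Psi}$ by Lemma \ref{piece}. Conversely, suppose that $X=T_\Phi T_\Psi$ is Toeplitz, so that $\sigma_i(X)=X$ for all $i$. Apply $\prod_{i\notin A}\sigma_i^r$ to \eqref{decomp} and let $r\to\infty$. In the strong limit we obtain
\[
X=\sum_{B\subseteq A}(-1)^{|B|}X_B\qquad(A\subseteq[n]).
\]
The case $A=\emptyset$ gives $X=X_\emptyset$. Induction on $|A|$ then gives $X_A=0$ for all non-empty $A$, and Lemma \ref{piece} applies.
\end{proof}

Now let $\phi=f+ig\in L^\infty(\T^n)$, with $f,g$ real. Taking $\Phi=(\bar\phi,-\phi)$ and $\Psi=(\phi,\bar\phi)^t$ in \eqref{decomp}, we get
\begin{equation}\label{selfcomm}
[T_\phi^*,T_\phi]=\sum_{A\neq\emptyset}(-1)^{|A|}K_A,\qquad
K_A:=P\big(L_{\bar\phi}Q_AL_\phi-L_\phi Q_AL_{\bar\phi}\big)|_{H^2(\D^n)}.
\end{equation}
We say that $\phi$ satisfies $(N_A)$ if, for a.e.\ $\zeta\in\T^{A^c}$, there is $(\alpha,\beta)\in\R^2\setminus\{0\}$ such that
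\[
Q_A\big(\alpha f(\cdot,\zeta)+\beta g(\cdot,\zeta)\big)=0.
\]

\begin{cor}\label{normal}
$K_A=0$ if and only if $(N_A)$ holds. Moreover, $T_\phi$ is normal if and only if $(N_A)$ holds for every non-empty $A\subseteq[n]$.
\end{cor}
\begin{proof}
Here \eqref{prodcond} reads $f_k\overline{g_l}=g_k\overline{f_l}$ for all $k,l>0$. Fix $\zeta$. These identities hold if every $f_k$ with $k>0$ vanishes. If some $f_l\neq0$, they hold exactly when $g_k=cf_k$ for all $k>0$, with $c$ real. So \eqref{prodcond} is $(N_A)$. Now use Lemma \ref{piece} and Theorem \ref{prod}, noting that $\Phi\Psi=0$.
\end{proof}

\begin{lemma}\label{RN}
Let $\phi$ be a rational symbol.\\
$(i)$~$(R_A)$ implies $(N_A)$.\\
$(ii)$~If the $\{j\}$-slices are normal for a set of $\zeta$ of positive measure, then $(R_j)$ holds.
\end{lemma}
\begin{proof}
$(i)$ If $\partial_Af\neq0$, then $\partial_Ag/\partial_Af$ depends only on $\zeta$. It is real on the torus, being a quotient of angular derivatives of real functions. In all cases, for a.e.\ $\zeta$, some non-trivial real combination $h$ of $f(\cdot,\zeta)$ and $g(\cdot,\zeta)$ satisfies $\partial_Ah=0$. Integrating from a generic point $c\in\T^A$ gives
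\[
\sum_{B\subseteq A}(-1)^{|A\setminus B|}h(z_B,c_{A\setminus B})=0,
\]
first near $c$ and then identically. Each term with $B\neq A$ is bounded and independent of some variable in $A$, so $Q_A$ annihilates it. Hence $Q_Ah=0$.

$(ii)$ A real function on $\T$ with no negative frequencies is constant. By Corollary \ref{normal}, some non-trivial combination of $f$ and $g$ is therefore constant on each normal $\{j\}$-slice. Thus $\partial_jF\wedge\partial_j^2F$ vanishes on a set of positive measure, and so identically.
\end{proof}

\section{Rational symbols on the bidisc}\label{bidisc}

In this section the variables are $z,w$, and $Q=Q_1Q_2$. For $\psi\in L^\infty(\T^2)$ and $v\in\C[z,w]$, put
\[
\ell_\psi(v)=\frac1{(2\pi i)^2}\int_{\T^2}\psi v\,dz\,dw .
\]
Then $Q\psi=0$ if and only if $\ell_\psi=0$, and
\begin{equation}\label{parseval}
\|Q(\psi v)\|^2=\sum_{j,k\geq0}|\ell_\psi(z^jw^kv)|^2 .
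\end{equation}

If a rational symbol satisfies $(R_1)$, $(R_2)$ and $(R_{12})$, then its Toeplitz operator is normal by Section \ref{products}. We have to study the following situation:
\[
\phi=f+ig\text{ is a rational symbol satisfying $(R_1)$ and $(R_2)$, but not $(R_{12})$.}\tag{H}
\]
Assume (H). Then $\partial_wf\neq0$, and $p=\partial_wg/\partial_wf$ depends only on $z$. It is non-constant, since otherwise $(R_{12})$ would hold. The same applies in the other variable, so
\begin{equation}\label{lines}
g=p(z)f+a(z)=q(w)f+b(w),\qquad f=\frac{b(w)-a(z)}{p(z)-q(w)}.
\end{equation}
Here $p,q,a,b$ are rational and real a.e.\ on $\T$, and $p,q$ are non-constant.

Call an irreducible polynomial \emph{mixed} if it involves both variables. The \emph{mixed polar set} of a rational function is the union of the zero sets of the mixed factors of its reduced denominator. Let $Z$ be the mixed polar set of $f$. It has three properties.
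\begin{itemize}
\item It is the mixed polar set of $\alpha f+\beta g=(\alpha+\beta p)f+\beta a$ for every $(\alpha,\beta)\in\C^2\setminus\{0\}$.
\item By \eqref{lines}, $p(z)=q(w)$ on $Z$, as points of the Riemann sphere.
\item Since $f$ is real on $\T^2$, the set $Z\cap(\C\setminus\{0\})^2$ is invariant under $(z,w)\mapsto(1/\bar z,1/\bar w)$.
\end{itemize}

The next result is the key step. The recovery of a curve from moments in the first half of its proof is a classical device; compare \cite{HL}.

\begin{propn}\label{key}
Assume \textup{(H)}. If some rational symbol $G$ has mixed polar set $Z$ and satisfies $QG=0$, then $Z=\emptyset$.
\end{propn}
\begin{proof}
Suppose that $Z\neq\emptyset$. Multiplication by a polynomial preserves $\ker Q$. So we may assume that $G=N/D$ in lowest terms, where $D$ is a product of distinct mixed polynomials and has zero set $Z$.

The polynomials $N$ and $D$ have finitely many common zeros. As $|N|\leq\|G\|_\infty|D|$ on $\T^2$, it follows that $D$ has finitely many zeros on $\T^2$. Hence, for all but finitely many $w\in\T$, the polynomial $D(\cdot,w)$ has $\deg_zD$ simple roots, none of which lies in $\T\cup\{0\}$ or is a root of $N(\cdot,w)$. The map $z\mapsto1/\bar z$ permutes these roots. So exactly $d=\frac12\deg_zD\geq1$ of them lie in $\D$; call them $\xi_1(w),\ldots,\xi_d(w)$. By the residue theorem,
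\[
m_k(w):=\frac1{2\pi i}\int_\T G(z,w)z^k\,dz=\sum_{j=1}^d\rho_j(w)\xi_j(w)^k\qquad(k\geq0),
\]
with every $\rho_j(w)\neq0$. Since $QG=0$, each $m_k$ belongs to $H^\infty(\D)$, and $\|m_k\|_\infty\leq\|G\|_\infty$.

The Hankel determinant $\det(m_{j+k})_{0\leq j,k<d}$ equals $\prod_j\rho_j\prod_{j<k}(\xi_j-\xi_k)^2\neq0$ a.e.\ on $\T$. Let $\mathcal N$ be the quotient field of $H^\infty(\D)$. By Cramer's rule, there are $\gamma_0,\ldots,\gamma_{d-1}\in\mathcal N$ with
\begin{equation}\label{recur}
m_{k+d}+\sum_{j<d}\gamma_jm_{k+j}=0
\end{equation}
for $0\leq k<d$. Put $\Pi_1(z,w)=z^d+\sum_{j<d}\gamma_j(w)z^j$. By uniqueness of the solution, $\Pi_1(z,w)=\prod_j(z-\xi_j(w))$ for a.e.\ $w\in\T$. Elements of $\mathcal N$ are determined by their boundary values. Therefore \eqref{recur} holds for all $k\geq0$, and $\Pi_1$ divides $D$ in $\mathcal N[z]$.

Let $w\in\D$ be a point where the Hankel determinant is non-zero. The sequence $(m_k(w))$ satisfies no shorter recurrence, so the rational function $\sum_km_k(w)z^{-k-1}$ has reduced denominator $\Pi_1(\cdot,w)$. The series converges for $|z|>1$, so the roots of $\Pi_1(\cdot,w)$ lie in $\overline\D$. Thus the $\gamma_j$ are bounded off a discrete set, and belong to $H^\infty(\D)$. It follows that, for every $w\in\D$, each root $z$ of $\Pi_1(\cdot,w)$ satisfies $|z|\leq1$ and $(z,w)\in Z$.

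In fact $|z|<1$. Indeed, the roots are given locally by Puiseux series in $w$. A branch attaining modulus one would be a constant $c$, by the maximum principle, and then $z-c$ would divide $D$.

Interchanging the variables, we obtain a monic polynomial $\Pi_2(z,\cdot)$ of positive degree, with coefficients holomorphic in $z\in\D$, whose roots $w$ satisfy $|w|<1$ and $(z,w)\in Z$. For $w\in\D$, define the non-empty finite multiset
\[
S(w)=\{w':\ \Pi_1(z,w)=0=\Pi_2(z,w')\text{ for some }z\}\subseteq\D,
\]
and let $S^r$ be the $r$-th iterate of $S$, with multiplicities. Symmetric holomorphic functions of the roots of a monic polynomial are holomorphic in its coefficients. Hence
\[
\chi_r(w)=\prod_{w'\in S^r(w)}(w-w')
\]
is holomorphic on $\D$.

Choose $\omega\in\T$ at which the $\gamma_j$ have radial limits and the roots of $\Pi_1(\cdot,\omega)$ lie in $\D$. As $w\to\omega$ radially, the roots of $\Pi_1(\cdot,w)$ stay in a compact subset of $\D$. By continuity of roots, so does $S^r(w)$ for each fixed $r\geq1$. Thus $\chi_r\not\equiv0$. Consequently only countably many $w\in\D$ are \emph{periodic}, in the sense that $w\in S^r(w)$ for some $r\geq1$.

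On the other hand, $q(w')=q(w)$ for $w'\in S(w)$, because $p=q$ on $Z$. So $S$ maps each of the finite sets $\D\cap q^{-1}(t)$, $t\in q(\D)$, into itself, and each of them contains a periodic point. These sets are disjoint, and there are uncountably many of them. This is a contradiction.
\end{proof}

When $Z$ is empty, the symbol can be written down explicitly.

\begin{lemma}\label{structure}
Assume \textup{(H)} and $Z=\emptyset$. Then $a=\Lambda\circ p$ and $b=\Lambda\circ q$ for a rational function $\Lambda$ with real coefficients. After multiplying $\phi$ by a unimodular constant, we may assume that $\Lambda$ has at most a simple pole at $\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{mixed}, $f$ has no pole along any component of the curve $p(z)=q(w)$. So $b-a=(p-q)f$ vanishes on this curve. Thus, for all but finitely many $t$, we have $a(z)=b(w)$ whenever $p(z)=q(w)=t$. Call this common value $\Lambda(t)$. It is rational in $t$, being the average of $a$ over $p^{-1}(t)$. It is real on an interval, since $a$ and $p$ are real on $\T$.

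Let $c,s$ be real with $c^2+s^2=1$. Replacing $\phi$ by $(c-is)\phi$ preserves the hypotheses, and replaces the pair $(t,\Lambda(t))$ by
\[
\Big(\frac{ct-s}{c+st},\ \frac{\Lambda(t)}{c+st}\Big).
\]
It suffices to choose $s\neq0$ so that $-c/s$ is not a pole of $\Lambda$.
\end{proof}

We fix some notation for the situation of Lemma \ref{structure}. Write
\[
\Lambda(t)=c_0+c_1t+\sum_\tau\sum_{j=1}^{d_\tau}\frac{c_{\tau,j}}{(t-\tau)^j},\qquad c_{\tau,d_\tau}\neq0,
\]
and put $c_{\tau,j}=0$ for $j>d_\tau$. From now on, a \emph{pole} of $\Lambda$ means one of the finite poles $\tau$. Set $x_\tau=p(z)-\tau$ and $y_\tau=q(w)-\tau$. We have
\[
\frac{y^{-j}-x^{-j}}{x-y}=\sum_{r+s=j+1;\ r,s\geq1}x^{-r}y^{-s}.
\]
Substituting in \eqref{lines}, we get, for all $\alpha,\beta\in\C$,
\begin{equation}\label{expand}
\begin{split}
\alpha f+\beta g={}&\beta c_0-\alpha c_1+\beta\sum_\tau\sum_{j\geq1}c_{\tau,j}\big(x_\tau^{-j}+y_\tau^{-j}\big)\\
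&+\sum_\tau\sum_{r,s\geq1}\big((\alpha+\beta\tau)c_{\tau,r+s-1}+\beta c_{\tau,r+s}\big)x_\tau^{-r}y_\tau^{-s}.
\end{split}
\end{equation}
There is at least one pole, since $f$ is non-constant. The highest power of $x_\tau^{-1}$ in \eqref{expand} is $x_\tau^{-d_\tau}$, and its coefficient is
\begin{equation}\label{top}
c_{\tau,d_\tau}\,\frac{\alpha+\beta q(w)}{q(w)-\tau}.
\end{equation}
As $f$ is bounded, no pole lies in $p(\T)$. By symmetry, none lies in $q(\T)$.

For $t\notin p(\T)$, let $n_p(t)$ be the number of solutions of $p(z)=t$ in $\D$, with multiplicity. Define $n_q$ similarly. The function $n_p$ is locally constant, hence constant on the upper and on the lower half-plane. Reflection in $\T$ gives
\begin{equation}\label{count}
n_p(t)+n_p(\bar t)=\deg p,\qquad n_q(t)+n_q(\bar t)=\deg q.
\end{equation}
Call a pole $\tau$ \emph{active} if $n_p(\tau)>0$ and $n_q(\tau)>0$. Finally, let $B_1(z)$ be the monic polynomial whose zeros are the solutions in $\D$ of the equations $p(z)=\tau$, where $\tau$ runs over the poles, each taken with $d_\tau$ times its multiplicity. Define $B_2(w)$ in the same way from $q$. By \eqref{expand}, $B_1\phi$ is holomorphic in $z\in\overline\D$ for $w\in\T$, and $B_2\phi$ is holomorphic in $w\in\overline\D$ for $z\in\T$.

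\begin{lemma}\label{active}
With this notation, the following hold.\\
$(i)$~If $\Lambda$ has a real pole, then $n_p$ and $n_q$ are positive constants, and every pole is active.\\
$(ii)$~If no pole is active, then $Qf=Qg=0$.\\
$(iii)$~If $\tau$ is active, there are $v_0\in\C[z,w]$, $(z_0,w_0)\in\D^2$ and $C\neq0$ such that
\[
\ell_{\alpha f+\beta g}(v_0v)=C(\alpha+\beta\tau)\,v(z_0,w_0)\qquad(\alpha,\beta\in\C,\ v\in\C[z,w]).
\]
$(iv)$~If $\tau$ is active and $d_\tau\geq2$, then $Q(g-\tau f)\neq0$.
\end{lemma}
\begin{proof}
$(i)$ In this case $p(\T)$ and $q(\T)$ are proper arcs of $\R\cup\{\infty\}$, so their complements in the sphere are connected. Now use \eqref{count}.

$(ii)$ Each term of \eqref{expand} is analytic in at least one variable.

$(iii)$ Put $d=d_\tau$. Choose $z_0,w_0\in\D$ with $p(z_0)=q(w_0)=\tau$, and let $\mu,\nu$ be their multiplicities. Let $v_0=v_1v_2$, where
\[
v_1=\frac{B_1(z)}{z-z_0},\qquad v_2=\frac{B_2(w)}{(w-w_0)^{(d-1)\nu+1}}.
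\]
Integrate \eqref{expand} against $v_0v$. By Cauchy's theorem, only the terms containing $x_\tau^{-d}$ survive the integration in $z$. Of these, only $(\alpha+\beta\tau)c_{\tau,d}\,x_\tau^{-d}y_\tau^{-1}$ survives the integration in $w$. The only poles of $v_1x_\tau^{-d}$ and $v_2y_\tau^{-1}$ in $\overline\D$ are simple poles at $z_0$ and $w_0$, respectively. The formula follows.

$(iv)$ For $g-\tau f$, the coefficient of $x_\tau^{-r}y_\tau^{-s}$ is $c_{\tau,r+s}$. Replace $v_1$ by the polynomial $B_1(z)/(z-z_0)^{\mu+1}$, and integrate against $v_1v_2$. Only terms with $r\geq d-1$ and $s\geq1$ can survive, and the only one present is $c_{\tau,d}\,x_\tau^{1-d}y_\tau^{-1}$. Its integral is $c_{\tau,d}$ times a product of two residues at simple poles, and so is non-zero.
\end{proof}

We can now prove the two results on the bidisc on which Theorem \ref{main} rests.

\begin{thm}\label{twohypo}
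Let $\phi$ be a rational symbol on $\T^2$ satisfying $(R_1)$ and $(R_2)$. If $T_\phi$ is $2$-hyponormal, then it is normal.
\end{thm}
\begin{proof}
Suppose that $K=[T_\phi^*,T_\phi]\neq0$. Then (H) holds. By Corollary \ref{normal} and Lemma \ref{RN}, the only non-zero term in \eqref{selfcomm} is $K_{\{1,2\}}$. Thus
\begin{equation}\label{corner}
0\leq\langle Kv,v\rangle=\|Q(\phi v)\|^2-\|Q(\bar\phi v)\|^2 .
\end{equation}
Together with Lemma \ref{kernel}, this shows that
\begin{equation}\label{inker}
Q(\phi v)=0\quad\Longrightarrow\quad Kv=0\ \text{ and }\ KT_\phi v=0 .
\end{equation}

\smallskip
\noindent\textit{Step 1: the set $Z$ is empty.} Put $K'=\Delta_{\{1,2\}}K$. By Lemma \ref{piece} we have $K'\neq0$, and by \eqref{displace},
\begin{equation}\label{ranktwo}
\langle K'v,v'\rangle=\ell_\phi(v)\overline{\ell_\phi(v')}-\ell_{\bar\phi}(v)\overline{\ell_{\bar\phi}(v')}.
\end{equation}
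Write $\phi=N/D$ in lowest terms. Applying \eqref{inker} to $Dv$ gives $K(Nv)=0$ for every polynomial $v$. Since $v$ may be replaced by $zv$, $wv$ and $zwv$, we also get $K'(Nv)=0$.

Suppose that $\ell_\phi(Nv)\neq0$ for some $v$. By \eqref{ranktwo},
\[
\ell_\phi(Nv)\overline{\ell_\phi(v')}=\ell_{\bar\phi}(Nv)\overline{\ell_{\bar\phi}(v')}\qquad(v'\in\C[z,w]).
\]
Taking $v'=Nv$ shows that $|\ell_\phi(Nv)|=|\ell_{\bar\phi}(Nv)|$. So $\ell_\phi$ is a unimodular multiple of $\ell_{\bar\phi}$, and $K'=0$, which is false. Therefore $Q(N\phi)=0$. The rational symbol $N\phi=N^2/D$ has mixed polar set $Z$, so $Z=\emptyset$ by Proposition \ref{key}. We normalize $\phi$ as in Lemma \ref{structure}; this does not change $K$.

\smallskip
\noindent\textit{Step 2: after possibly interchanging the variables,}
\begin{equation}\label{wind}
n_q(i)\leq n_q(\tau)\quad\text{for every pole }\tau .
\end{equation}
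If $\Lambda$ has a real pole, this follows from Lemma \ref{active}$(i)$. Suppose that it has none. For an active pole $\tau$, take $v=v_0$ in \eqref{corner}. By \eqref{parseval} and Lemma \ref{active}$(iii)$, we get $|1+i\tau|\geq|1-i\tau|$. So every active pole lies in the lower half-plane. An active pole $\tau$ exists, by Lemma \ref{active}$(ii)$, \eqref{corner} and $K\neq0$. Then $\bar\tau$ is a pole which is not active. Hence $n_p$ or $n_q$ vanishes on the upper half-plane, and we may assume that $n_q(i)=0$.

\smallskip
\noindent\textit{Step 3: counting zeros.} Take a non-zero $u\in\ran K$. By \eqref{inker}, $u$ is orthogonal to the ideal generated by $B_1$ and $B_2$ in $\C[z,w]$, which has codimension $\deg B_1\deg B_2$. Consider the functions
\begin{equation}\label{form}
\frac{zw\,M(z,w)}{B_1(z)B_2(w)},\qquad M\in\C[z,w],\quad\deg_zM<\deg B_1,\quad\deg_wM<\deg B_2 .
\end{equation}
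Their complex conjugates lie in $H^2(\D^2)$, are orthogonal to that ideal, and form a space of dimension $\deg B_1\deg B_2$. So $\bar u$ has the form \eqref{form}, with $M\neq0$. By \eqref{inker} again, $u$ is orthogonal to $T_\phi(B_1v)$ for every polynomial $v$. That is,
\begin{equation}\label{orth}
\int_{\T^2}\phi\,\frac{M}{B_2}\,v\,dz\,dw=0\qquad(v\in\C[z,w]).
\end{equation}

Since $B_1$ does not divide $M$, there is a zero $z_0$ of $B_1$ such that $M=(z-z_0)^kM_0$, where $M_0(z_0,\cdot)\not\equiv0$ and $k$ is smaller than the multiplicity of $z_0$. Let $\tau=p(z_0)$. In \eqref{orth} take
\[
v=\frac{B_1(z)\,w^j}{(z-z_0)^{k+1}}\qquad(j\geq0),
\]
and integrate in $z$ by Cauchy's formula. By \eqref{top}, $(B_1\phi)(z_0,w)$ is a non-zero constant multiple of $(q(w)-i)/(q(w)-\tau)$. Hence the non-zero rational function
\[
h(w)=\frac{q(w)-i}{q(w)-\tau}\cdot\frac{M_0(z_0,w)}{B_2(w)}
\]
satisfies $\int_\T h(w)w^j\,dw=0$ for all $j\geq0$. It has no poles on $\T$, and so it has none in $\overline\D$.

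Now count zeros minus poles of $h$ in $\{|w|>1\}\cup\{\infty\}$. The first factor contributes
\[
\big(\deg q-n_q(i)\big)-\big(\deg q-n_q(\tau)\big),
\]
which is non-negative by \eqref{wind}. The second factor has no poles there and vanishes at $\infty$. So $h$ has more zeros than poles on the Riemann sphere, which is impossible.
\end{proof}

\begin{thm}\label{dichotomy}
Assume \textup{(H)}, and suppose that $T_\phi$ is normal. Then $Z=\emptyset$ and, after the normalization of Lemma \ref{structure}, no pole is active. In particular, $\hat\phi(j,k)=0$ whenever $jk>0$.
\end{thm}
\begin{proof}
By Corollary \ref{normal}, $Q$ annihilates a non-trivial real combination of $f$ and $g$. So $Z=\emptyset$ by Proposition \ref{key}. Normalize $\phi$, and write this combination as $\alpha f+\beta g$.

Suppose that there is an active pole. By Lemma \ref{active}$(iii)$, every active pole satisfies $\alpha+\beta\tau=0$. So there is exactly one, say $\tau$; it is real, and $Q(g-\tau f)=0$. By parts $(i)$ and $(iv)$ of that lemma, $\tau$ is the only pole and $d_\tau=1$. Then \eqref{expand} gives $\partial_z\partial_w(g-\tau f)=0$, so $(R_{12})$ holds, contrary to (H). Thus no pole is active, and $Qf=Qg=0$. Since $f$ and $g$ are real, this is the stated condition on $\hat\phi$.
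\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Normality means that $T_f$ and $T_g$ commute, and real-affine bijections of $\C$ preserve this property. In cases $(i)$--$(iii)$ it is clear from $H^2(\D^2)=H^2(\D)\otimes H^2(\D)$. In case $(iv)$, the identities \eqref{lines} hold with $a=\Lambda\circ p$ and $b=\Lambda\circ q$. They give $(N_{\{1\}})$, $(N_{\{2\}})$ and \eqref{expand}. Each term of \eqref{expand} is bounded and analytic in one variable, so $(N_{\{1,2\}})$ holds too. Hence $T_\phi$ is normal.

Conversely, let $T_\phi$ be normal. Then $(R_1)$ and $(R_2)$ hold, by Lemmas \ref{slices} and \ref{RN}. Suppose first that $(R_{12})$ fails. By Theorem \ref{dichotomy} and Lemma \ref{active}$(i)$, $\Lambda$ has no real pole and no active pole. Apply this to a conjugate pair of poles and use \eqref{count}. Up to interchanging the variables, $n_p$ vanishes on the lower half-plane and $n_q$ on the upper one. Together with \eqref{lines}, this gives $(iv)$.

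Suppose now that $(R_{12})$ holds. After a real-linear change we have $\partial_z\partial_wg=0$, so $g=r(z)+s(w)$. If $g$ is constant, we are in case $(i)$. Otherwise we may assume that $s$ is non-constant, and $(R_2)$ gives $f=r_1(z)+r_2(z)s(w)$. If $r$ is constant, this is $(ii)$. If not, $(R_1)$ shows that $r_1'/r'$ and $r_2'/r'$ are constant. Then $f=e_0+e_1r+e_2s+e_3rs$ with real constants $e_j$. For $e_3=0$ this reduces to $(i)$ or $(ii)$. For $e_3\neq0$ it reduces to $(iii)$, after adding constants to $r$ and $s$.
\end{proof}

\section{Subnormal Toeplitz operators on the polydisc}\label{polydisc}

The passage from two variables to $n$ variables rests on the following algebraic fact.

\begin{propn}\label{algebra}
Let $F=(f,g)$ be a pair of rational functions on $\C^n$, and let $A\subseteq[n]$ be non-empty. If $(R_B)$ holds for all $B\subseteq A$ with one or two elements, then $(R_A)$ holds.
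\end{propn}
\begin{proof}
First let $A=\{1,2,3\}$, and absorb the other variables into the field of constants. Subscripts on $F,f,g,V$ and $Y$ will denote partial derivatives. We may assume that $F_{123}\neq0$ and, by symmetry, that $f_{123}\neq0$. Put
\[
t_i=g_i/f_i,\qquad r_i=f_{ii}/f_i\qquad(i=1,2,3).
\]
Condition $(R_i)$ says that $\partial_it_i=0$ and $F_{ii}=r_iF_i$. For $j\neq i$, differentiation gives $F_{iij}=r_iF_{ij}+(\partial_jr_i)F_i$. So $(R_{ij})$ yields
\begin{equation}\label{either}
0=F_{iij}\wedge F_{ij}=(\partial_jr_i)\,F_i\wedge F_{ij}=f_i^2\,(\partial_jr_i)(\partial_jt_i).
\end{equation}

\smallskip
\noindent\textit{Case 1: some $t_i$ is constant.} Then $g_{123}=t_if_{123}$, and $(R_A)$ holds.

\smallskip
\noindent\textit{Case 2: some $r_i$ depends only on $z_i$.} Say $i=3$. Let $y(z_3)\neq0$ be obtained from $f_3$ by giving $z_1,z_2$ generic values, so that $y'=r_3y$. The derivation $\delta=y^{-1}\partial_3$ commutes with $\partial_1$ and $\partial_2$, and $V=\delta F$ satisfies $\delta V=0$. For $j=1,2$, apply $\delta^2$ to the identity $F_{12}\wedge F_{12j}=0$. This gives $V_{12}\wedge V_{12j}=0$. Since $F_{123}=yV_{12}$ and $V$ is independent of $z_3$, condition $(R_A)$ follows.

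\smallskip
\noindent\textit{One of these cases must occur.} Suppose not. By \eqref{either}, for each $i$ there is $j(i)\neq i$ with $\partial_{j(i)}t_i=0$. The map $j$ has no fixed point on a set of three elements, so we can relabel to get $j(1)=2$ and $j(2)=3$. Then $t_1=t_1(z_3)$ and $t_2=t_2(z_1)$, and both are non-constant.

By \eqref{either}, $\partial_3r_1=0$. Let $\xi$ be obtained from $f_1$ by giving $z_3$ a generic value. Then $f_1=\xi\eta$, where $\xi$ is independent of $z_3$ and $\eta$ is independent of $z_1$. Consequently, no irreducible factor of the reduced denominator of $f_{12}=(\partial_2\xi)\eta+\xi\,\partial_2\eta$ involves both $z_1$ and $z_3$.

On the other hand, $Y=g-t_1f$ satisfies $Y_1=0$ and $Y_2=(t_2-t_1)f_2\neq0$. Therefore
\[
f_{12}=-\frac{Y_2(z_2,z_3)\,t_2'(z_1)}{\big(t_2(z_1)-t_1(z_3)\big)^2}.
\]
By Lemma \ref{mixed}, the reduced denominator of this function has an irreducible factor involving both $z_1$ and $z_3$. This contradiction settles the case $|A|=3$.

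For $|A|\geq4$ we use induction. Given $i\in A$, choose $k\in A\setminus\{i\}$. For each $B\subseteq A\setminus\{k\}$ with one or two elements, $F$ satisfies $(R_{B\cup\{k\}})$, so $\partial_kF$ satisfies $(R_B)$. By the induction hypothesis, $\partial_kF$ satisfies $(R_{A\setminus\{k\}})$. In particular $\partial_AF\wedge\partial_i\partial_AF=0$.
\end{proof}

\begin{propn}\label{criterion}
Let $\phi$ be a rational symbol, and let $J\subseteq[n]$ be any non-empty set such that $(R_j)$ holds for all $j\in J$. The following are equivalent.\\
$(a)$~Almost every $J$-slice is normal.\\
$(b)$~For all distinct $i,j\in J$, almost every $\{i,j\}$-slice is $2$-hyponormal.\\
$(c)$~For all distinct $i,j\in J$, either $(R_{ij})$ or \eqref{gap} holds.
\end{propn}
\begin{proof}
Lemma \ref{slices} gives $(a)\Rightarrow(b)$.

Assume $(b)$, and suppose that $(R_{ij})$ fails. A non-zero rational function is non-zero on almost every slice, so almost every $\{i,j\}$-slice satisfies (H). By Theorem \ref{twohypo}, almost all of these slices are normal. By Theorem \ref{dichotomy}, their Fourier coefficients vanish when $k_ik_j>0$. This gives \eqref{gap}, and $(c)$ follows.

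Assume $(c)$, and let $A\subseteq J$ be non-empty. If $A$ contains a pair satisfying \eqref{gap}, then $Q_Af=Q_Ag=0$, so $(N_A)$ holds. Otherwise $(R_A)$ holds by Proposition \ref{algebra}, and $(N_A)$ follows from Lemma \ref{RN}. By Fubini's theorem, almost every $J$-slice satisfies $(N_A)$ for all such $A$. Corollary \ref{normal} now gives $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(i)\Rightarrow(ii)$ is part of the Bram--Halmos criterion, and $(i)\Rightarrow(iii)$ is Lemma \ref{slices}.

Assume $(ii)$ or $(iii)$. Then almost every slice in one or two variables is $2$-hyponormal. For $j\in J$, the $\{j\}$-slices fail to be analytic for a set of $\zeta$ of positive measure. Rational functions are of bounded type, so almost all of those slices are normal, by Lemma \ref{kernel} and Abrahamse's theorem. By Lemma \ref{RN}, $(R_j)$ holds. Proposition \ref{criterion} now gives $(iv)$. The same proposition shows that $(iv)\Rightarrow(v)$.

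Finally, assume $(v)$. The operator $P_JL_\phi$ on $\ran P_J$ is the direct integral of the operators $T_{\phi(\cdot,\zeta)}$, $\zeta\in\T^{J^c}$, so it is normal. If $u\in H^2(\D^n)$, then $\phi u$ is analytic in every variable outside $J$. Hence $P_J(\phi u)=P(\phi u)=T_\phi u$, and we have found a normal extension of $T_\phi$.
\end{proof}

\begin{cor}\label{essential}
Let $\phi$ be a rational symbol on $\T^n$. Then $T_\phi$ is normal if and only if $(R_j)$ holds for every $j$, and each pair $i\neq j$ satisfies $(R_{ij})$ or \eqref{gap}. If $n\geq3$ and $[T_\phi^*,T_\phi]$ is compact, then $T_\phi$ is normal.
\end{cor}
\begin{proof}
Suppose that $T_\phi$ is normal, or that $n\geq3$ and its self-commutator is compact. By Lemma \ref{slices}, almost every slice in one or two variables is normal, so every $(R_j)$ holds by Lemma \ref{RN}. All the assertions now follow from Proposition \ref{criterion} with $J=[n]$.
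\end{proof}

A similar difference between $n=2$ and $n\geq3$ was found by Choe, Koo and Lee \cite{CKL} for pluriharmonic symbols on the Bergman space.

\begin{rem}\label{examples}
We return to the symbols in \eqref{three}. A function $c+az+b\bar z$ with $|a|=|b|$ maps $\T$ into a line, so its Toeplitz operator is normal.

The first symbol has $J=\{2\}$ and normal $J$-slices, so its operator is subnormal. It is not normal, since its $\{1\}$-slices are not.

The second symbol has normal one-variable slices and satisfies \eqref{gap} for every pair, so its operator is normal. This example is classical in another form: by Weyl's character formula, it is multiplication by the trace on the class functions of $SU(n+1)$.

The third symbol also has normal one-variable slices, and \eqref{selfcomm} gives $\langle[T_\phi^*,T_\phi]v,v\rangle=|v(0,0)|^2$. Its operator is thus hyponormal and essentially normal, but not normal. Since $J=\{1,2\}$, it is not subnormal. So one-variable slices do not suffice in Theorem \ref{main}$(iii)$, hyponormality does not suffice in $(ii)$, and the restriction $n\geq3$ is needed in Corollary \ref{essential}.
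\end{rem}

\begin{rem}\label{smooth}
The reduction to two variables fails for smooth symbols. Let $a\geq0$ be a non-zero smooth function supported in a short arc about $1\in\T$. Put $f=\prod_ja(z_j)$, $g=\prod_ja(-z_j)$ and $\phi=f+ig$. On every slice in fewer than $n$ variables, either $f$ or $g$ vanishes, so all such slices are normal. However, $\hat g(k)=(-1)^{k_1+\cdots+k_n}\hat f(k)$, and $\hat f$ is non-zero at $(1,\ldots,1)$ and at $(2,1,\ldots,1)$. Hence $(N_{[n]})$ fails, and the self-commutator of $T_\phi$ is non-zero. The unitary induced by $z\mapsto-z$ carries it to its negative, so $T_\phi$ is not even hyponormal.
\end{rem}

\section{Some related questions}\label{questions}

Abrahamse's theorem covers all symbols of bounded type, whereas Proposition \ref{key} uses the finiteness of the fibres of $q$.\vspace{1mm}\\
(\textbf{I}) Are conditions $(i)$ and $(v)$ of Theorem \ref{main} equivalent whenever $\phi\in L^\infty(\T^n)$ is a quotient of functions in $H^\infty(\D^n)$?\vspace{1mm}\\
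Remark \ref{smooth} leaves room between rational and smooth symbols.\vspace{1mm}\\
(\textbf{II}) Is normality decided by the two-variable slices for every real-analytic symbol?\vspace{1mm}\\
Theorem \ref{prod} holds for operator-valued symbols, but Section \ref{bidisc} is scalar throughout.\vspace{1mm}\\
(\textbf{III}) Which Toeplitz operators with rational matrix-valued symbols on the polydisc are subnormal?

\end{document}
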